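\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the injectivity of the genus 1 Kudla--Millson lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

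\begin{document}

\begin{abstract}
Metzler and Zuffetti proved that the genus~$1$ Kudla--Millson lift and its Funke--Millson twists are injective for even lattices $K\oplus U(N)\oplus U$ and for a class of Lorentzian lattices. We give a short proof that needs neither newform theory nor Borcherds' reduction of theta functions with polynomials. We also make precise their vanishing statement in signature~$(1,q)$, and show that a single hyperbolic plane suffices for injectivity in signature~$(p,q)$ if $p\ge2$ and $p+q\ge6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kudla and Millson \cite{KM86}, \cite{KM90} attached to an even indefinite lattice~$L$ of signature~$(p,q)$ a theta function with values in the closed $q$-forms on the symmetric space of~$L$. Funke and Millson~\cite{FM06} extended the construction to forms with coefficients in $\Sym^\ell(L\otimes\RR)$. Used as an integral kernel, this function defines a lift~$\Lambda_\ell$ from vector-valued cusp forms of weight $(p+q)/2+\ell$ to differential forms. The Kudla--Millson lift is~$\Lambda_0$. Its injectivity yields converse theorems for Borcherds products and lower bounds for Betti numbers.

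Injectivity has been approached in three ways. Bruinier--Funke~\cite{BF10} and Stein~\cite{Ste23} computed the $L^2$-norm of the lift for unimodular and maximal lattices. Metzler~\cite{Met25} used cycle integrals and the Siegel--Weil formula in signature~$(p,2)$, a method carried over to unitary groups by Yao~\cite{Yao26}. Fourier expansions were used in signature~$(p,2)$ by Bruinier \cite{Bru02}, \cite{Bru14}, Zuffetti~\cite{Zuf24} and Li--Zhang--Zuffetti~\cite{LZZ26}, and in general signature by Metzler and Zuffetti. The purpose of this paper is a simpler proof of the result of the last two authors \cite[Theorems~1.1 and~6.2]{MZ23}.

We write $U$ for the hyperbolic plane and $U(N)$ for its rescaling by an integer $N\ge1$.

\begin{thm}\label{thm:main}
The following hold for every even indefinite lattice~$L$ of signature~$(p,q)$ and every~$\ell\ge0$.
\begin{enumerate}[label=(\roman*)]
\item The lift $\Lambda_\ell$ is injective if $L\cong K\oplus U(N)\oplus U$ for an even lattice~$K$.
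\item The lift $\Lambda_\ell$ is injective if $q=1$ and $L\cong K\oplus U$, where $K\otimes\ZZ_\fp$ has a hyperbolic plane as an orthogonal summand for all primes~$\fp$.
\item The lift $\Lambda_\ell$ vanishes if $p=1$, except possibly when $\ell=0$ and $L$ is anisotropic of rank~$2$.
\end{enumerate}
\end{thm}

Part~(iii) is stated in~\cite{MZ23} without any exception, but the proof given there uses an isotropic vector of~$L$. The exception cannot be removed: the lift~$\Lambda_0$ of the binary form $3a^2-b^2$ is non-zero, see Example~\ref{ex:hecke}. Our proof covers all other cases, isotropic or not.

\subsection{Overview of the proof}
The proof in~\cite{MZ23} has an analytic and an arithmetic half. The first rewrites all components of the kernel as Siegel theta functions, decomposes their polynomials along an isotropic vector, and applies Borcherds' reduction formula \cite[Theorem~5.2]{Bor98}. At the cusp given by~$U$, this shows that \emph{some} coefficients of a form $f\in\ker\Lambda_\ell$ vanish. The second half reaches the remaining coefficients. It relies on the newform theory of \cite[Sections~3 and~5]{Bru14} for~(i), and on \cite[Corollary~2.7]{KZ23} for~(ii).

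We replace the analytic half by one Gaussian integral and one Poisson summation in a single variable, for all~$\ell$ at once. The outcome is the following. Let $L=M\oplus U(N)$, let $u$ be a primitive isotropic vector of~$U(N)$, and let $a(\lambda)$ be the coefficient of~$f$ indexed by the class and the norm of~$\lambda\in L'$. If $\Lambda_\ell(f)=0$, then
\begin{equation}\label{eq:intro}
\sum_{r\mid\nu}r^{p+q+\ell-3}\sum_{b\bmod N}e^{2\pi ibr/N}\,a\Big(\frac{\nu}{r}+\frac{bu}{N}\Big)=0
\end{equation}
for all $\nu\in M'$ of positive norm.

The main simplification is in the arithmetic half. For~(i) we use~\eqref{eq:intro} at the cusp given by~$U(N)$ \emph{rather than}~$U$. The plane~$U$ then lies in~$M$, so that primitive vectors of~$M'$ attain every class and norm. Looking at the smallest~$r$ for which the inner sums are not all zero finishes the proof, and no newform theory is needed. For~(ii) we write down a suitable cusp from a rational point on a quadric. For~(iii) we observe that, if $q+\ell\ge2$, the kernel is in the image of the raising operator.

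The only substantial results we quote are the transformation law of Siegel theta functions and the Hasse--Minkowski theorem with weak approximation.

Several ingredients are borrowed. Unfolding after a partial Poisson summation goes back at least to Niwa~\cite{Niw75}. It is the method of~\cite{Bor98} and, in the language of the mixed model, of \cite{FM13} and~\cite{LZZ26}, where partial Fourier transforms of the Schwartz forms are computed. The component of the lift that we use is the one singled out in \cite[Lemma~5.3]{MZ23}, and~\eqref{eq:intro} is implicit in the general expansion of that paper. The model of the Weil representation of~$U(N)$ in Lemma~\ref{lem:perm} is well known; compare \cite[Section~3]{LZ15}. The idea of changing the cusp in~(ii) comes from~\cite{KZ23}. We have not seen our deduction of~(i) from~\eqref{eq:intro} elsewhere.

\subsection{A further application}
Averaging~\eqref{eq:intro} along a ray gives the next result. It plays no role in the proof of Theorem~\ref{thm:main}.

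\begin{thm}\label{thm:one}
If $p\ge2$, $p+q\ge6$ and $L$ splits off~$U$, then $\Lambda_\ell$ is injective for all~$\ell\ge0$.
\end{thm}

For $q=2$ and $\ell=0$ this is Metzler's theorem \cite[Theorem~1.2]{Met25}. We follow his plan of showing that certain Dirichlet series vanish at a point and then isolating their coefficients, but we do without cycle integrals and the Siegel--Weil formula.

\section{The Kudla--Millson theta function}

This section fixes the notation and isolates the component of the lift that we need. We write $Q(v)=(v,v)/2$ for the quadratic form of~$L$, and set
\[
V=L\otimes\RR,\qquad m=q+\ell\ge1,\qquad \kappa=\frac{p+q}{2}+\ell=\frac{p-q}{2}+m.
\]
As usual, $e(s)=e^{2\pi is}$ and $\tau=x+iy\in\HH$.

\subsection{Vector-valued modular forms}
The elements of $\Mp_2(\ZZ)$ are pairs $(\gamma,\phi)$ with $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in\SL_2(\ZZ)$ and $\phi(\tau)^2=c\tau+d$. We often omit~$\phi$. The Weil representation on $\CC[L'/L]$ is given on the standard generators by
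\[
\rho_L(T)\fe_\mu=e(Q(\mu))\fe_\mu,\qquad
\rho_L(S)\fe_\mu=\frac{e((q-p)/8)}{|L'/L|^{1/2}}\sum_{\nu\in L'/L}e(-(\mu,\nu))\fe_\nu .
\]
It preserves the standard Hermitian product $\langle\cdot,\cdot\rangle$, which we take to be linear in the first entry. Orthogonal sums of lattices correspond to tensor products. Let $S^\kappa_L$ be the space of holomorphic functions
\[
f(\tau)=\sum_{\mu\in L'/L}f_\mu(\tau)\fe_\mu,\qquad f_\mu(\tau)=\sum_{0<n\in\ZZ+Q(\mu)}a(\mu,n)e(n\tau),
\]
with $f(\gamma\tau)=\phi(\tau)^{2\kappa}\rho_L(\gamma)f(\tau)$. Since $y^{\kappa/2}|f|$ is invariant and decays exponentially at the cusp, there is a $\delta>0$ with
\begin{equation}\label{eq:bound}
|f(\tau)|\ll y^{-\kappa/2}e^{-\delta y}\qquad\text{on }\HH.
\end{equation}

For $\lambda\in L'$ we call $(\lambda+L,Q(\lambda))$ the \emph{index} of~$\lambda$, and we denote by~$a(\lambda)$ the coefficient of~$f$ of this index. It is zero if $Q(\lambda)\le0$. Consider a lattice $K\oplus U$, and let $h,h'$ be the standard isotropic basis of~$U$. Then every pair $(\mu,n)$ with $\mu\in K'$ and $n\in\ZZ+Q(\mu)$ is the index of a \emph{primitive} vector of the dual lattice, namely
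\begin{equation}\label{eq:prim}
\lambda_{\mu,n}=\mu+(n-Q(\mu))h+h'.
\end{equation}

\subsection{The lift and one of its components}
Choose an orthogonal basis $(e_j)_j$ of~$V$ with $(e_j,e_j)=1$ for $j\le p$ and $(e_j,e_j)=-1$ for $j>p$. Let $x_j$ be the coordinates and $\|v\|^2=\sum_jx_j^2$. The identity component~$G$ of~$\SO(V)$ acts transitively on the Grassmannian~$\mathcal D$ of negative definite $q$-dimensional subspaces. The cotangent space at $z_0=\operatorname{span}(e_{p+1},\dots,e_{p+q})$ has a standard basis $\omega_{\alpha,j}$, with $1\le\alpha\le p$ and $1\le j\le q$. Put $D_\alpha=x_\alpha-\frac1{2\pi}\frac{\partial}{\partial x_\alpha}$. The Schwartz form of Kudla--Millson and Funke--Millson is the $G$-invariant form with
\[
\varphi_{q,\ell}(v,z_0)=2^{-\ell-q/2}\sum D_{\alpha_1}\cdots D_{\alpha_q}D_{\beta_1}\cdots D_{\beta_\ell}e^{-\pi\|v\|^2}\otimes\bigwedge_{j=1}^q\omega_{\alpha_j,j}\otimes e_{\beta_1}\cdots e_{\beta_\ell},
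\]
where all $\alpha_j,\beta_j$ run from $1$ to~$p$. Invariance means that $\varphi_{q,\ell}(v,g^{-1}z_0)=g^*\varphi_{q,\ell}(gv,z_0)$. The theta function and the lift of $f\in S_L^\kappa$ are
\begin{align*}
\Theta(\tau,z)&=y^{-\ell/2}\sum_{\lambda\in L'}e(xQ(\lambda))\,\varphi_{q,\ell}(\sqrt y\lambda,z)\,\fe_\lambda,\\
\Lambda_\ell(f)&=\int_{\SL_2(\ZZ)\backslash\HH}y^\kappa\langle f(\tau),\Theta(\tau,z)\rangle\frac{dx\,dy}{y^2}.
\end{align*}
Any two bases as above differ by an element of~$G$ and by signs, so a change of basis alters $\varphi_{q,\ell}$ at most by a sign. We may therefore choose the basis freely.

Let $H_j$ be the Hermite polynomials, defined by $\sum_jH_j(X)Y^j/j!=e^{2XY-Y^2}$. For $j\ge0$ and $g\in G$ put
\begin{align*}
\Theta_j(\tau,g)&=y^{(q-j)/2}\sum_{\lambda\in L'}H_j\big(\sqrt{2\pi y}\,(g\lambda,e_1)\big)\,e(xQ(\lambda))\,e^{-\pi y\|g\lambda\|^2}\fe_\lambda,\\
\cI_f(g)&=\int_{\SL_2(\ZZ)\backslash\HH}y^\kappa\langle f(\tau),\Theta_m(\tau,g)\rangle\frac{dx\,dy}{y^2}.
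\end{align*}
The monomial $\omega_{1,1}\wedge\dots\wedge\omega_{1,q}\otimes e_1^\ell$ occurs in $\varphi_{q,\ell}(v,z_0)$ only when all indices are~$1$, and $D_1^me^{-\pi x_1^2}=(2\pi)^{-m/2}H_m(\sqrt{2\pi}x_1)e^{-\pi x_1^2}$. Up to a non-zero constant, $\cI_f(g)$ is thus a component of $\Lambda_\ell(f)$ at the point $g^{-1}z_0$. Hence
\begin{equation}\label{eq:component}
\Lambda_\ell(f)=0\quad\Longrightarrow\quad\cI_f(g)=0\quad\text{for all }g\in G.
\end{equation}
If $p=1$, there is no other component.

\subsection{Siegel theta functions}
We use two cases of the transformation law \cite[Theorem~4.1]{Bor98}. First, $\Theta_j$ transforms under~$\rho_L$ with weight $(p-q)/2+j$, as it is a constant multiple of $y^{q/2}$ times the Siegel theta function of the polynomial~$x_1^j$. Second, let $M$ be an even lattice of signature $(p-1,q-1)$, with $\|\cdot\|$ defined by a basis as above. For $\alpha,\beta\in M\otimes\RR$, the series
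\[
\theta_M(\tau,\alpha,\beta)=y^{(q-1)/2}\sum_{\lambda\in M'}e\big(xQ(\lambda+\beta)-(\lambda+\beta/2,\alpha)\big)\,e^{-\pi y\|\lambda+\beta\|^2}\fe_\lambda
\]
satisfies, for all $(\gamma,\phi)\in\Mp_2(\ZZ)$,
\begin{equation}\label{eq:siegel}
\theta_M(\gamma\tau,a\alpha+b\beta,c\alpha+d\beta)=\phi(\tau)^{p-q}\rho_M(\gamma)\,\theta_M(\tau,\alpha,\beta).
\end{equation}

\section{The unfolding of the lift}\label{sec:unfold}

In this section we prove~\eqref{eq:intro}. Suppose that $L=M\oplus U(N)$. We write $U(N)=\ZZ u+\ZZ Nu'$ with $u,u'$ isotropic and $(u,u')=1$, so that $U(N)'=\ZZ u/N+\ZZ u'$. Fix $t>0$ and choose the basis of~$V$ with
\[
e_1=\frac{tu+u'/t}{\sqrt2},\qquad e_{p+q}=\frac{tu-u'/t}{\sqrt2}.
\]
The value $t=1$ is enough for all injectivity statements. For $v=\lambda+su+cu'$ with $\lambda\in M\otimes\RR$ we have
\begin{equation}\label{eq:coord}
Q(v)=Q(\lambda)+cs,\qquad(v,e_1)=\frac{s/t+ct}{\sqrt2},\qquad\|v\|^2=\|\lambda\|^2+s^2/t^2+c^2t^2.
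\end{equation}
We evaluate $\cI_f$ only at the Eichler transformations $E_\xi\in G$, defined for $\xi\in M\otimes\RR$ by
\[
E_\xi(v)=(\lambda+c\xi)+\big(s-(\lambda+c\xi/2,\xi)\big)u+cu'.
\]

\subsection{Two Fourier transforms}
For $c,d\in\ZZ$ let
\[
\fv_{c,d}=\sum_{b\bmod N}e(-bd/N)\,\fe_{bu/N+cu'}.
\]
These vectors depend only on $(c,d)$ modulo~$N$. They span $\CC[U(N)'/U(N)]$ by finite Fourier inversion.

\begin{lemma}\label{lem:perm}
We have $\rho_{U(N)}(\gamma)\fv_{(c,d)\gamma}=\fv_{c,d}$ for all $\gamma\in\Mp_2(\ZZ)$.
\end{lemma}

\begin{proof}
It suffices to treat the generators. Since $Q(bu/N+cu')=bc/N$, we have $\rho_{U(N)}(T)\fv_{c,c+d}=\fv_{c,d}$. Summing first over~$b$, we also find
\[
\rho_{U(N)}(S)\fv_{d,-c}=\frac1N\sum_{b,b',c'\bmod N}e\Big(\frac{bc-bc'-b'd}{N}\Big)\fe_{b'u/N+c'u'}=\fv_{c,d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gauss}
For $c\in\RR$ let $\psi_c(s)=H_m\big(\sqrt{\pi y}(s/t+ct)\big)\,e(xcs)\,e^{-\pi y(s^2/t^2+c^2t^2)}$. Then, with $C=t(2i\sqrt\pi\,t)^m$, we have for all $d\in\RR$ that
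\[
\int_\RR\psi_c(s)e(sd)\,ds=C\,y^{-(m+1)/2}(c\bar\tau+d)^me^{-\pi t^2|c\tau+d|^2/y}.
\]
\end{lemma}

\begin{proof}
The substitution $s\mapsto ts$ reduces the claim to $t=1$, with $(ct,dt)$ in place of $(c,d)$. Replace $H_m(X)$ by $e^{2XY-Y^2}$. We apply $\int_\RR e^{-\pi ys^2+Bs}ds=y^{-1/2}e^{B^2/4\pi y}$ with $B=2\sqrt{\pi y}\,Y+2\pi i(cx+d)$, and the integral becomes
\[
y^{-1/2}\exp\Big(2i\sqrt{\pi/y}\,(c\bar\tau+d)Y-\pi|c\tau+d|^2/y\Big).
\]
Now compare the coefficients of $Y^m/m!$.
\end{proof}

\subsection{The Fourier expansion}
For $f\in S_L^\kappa$, $r\ge1$ and $\lambda\in M'$ put
\[
F_{r,\lambda}=\langle f,\fe_\lambda\otimes\fv_{0,r}\rangle=\sum_{b\bmod N}e(br/N)f_{\lambda+bu/N}.
\]
This function depends only on the class $\lambda+M$. Its Fourier exponents lie in $\ZZ+Q(\lambda)$, and its coefficient of exponent $Q(\lambda)$ is
\[
a_r(\lambda)=\sum_{b\bmod N}e(br/N)\,a(\lambda+bu/N).
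\]
For $\nu\in M'$ and $r\ge1$, we write $r\mid\nu$ if $\nu/r\in M'$.

\begin{prop}\label{prop:exp}
There are numbers $W(\nu)>0$ such that
\begin{equation}\label{eq:exp}
\cI_f(E_\xi)=2C\sum_{\substack{\nu\in M'\\Q(\nu)>0}}W(\nu)\Big(\sum_{r\mid\nu}r^{m+p-3}a_r(\nu/r)\Big)e(-(\nu,\xi)),
\end{equation}
and the series converges absolutely. In particular, if $\Lambda_\ell(f)=0$, then
\begin{equation}\label{eq:rel}
\sum_{r\mid\nu}r^{m+p-3}a_r(\nu/r)=0\qquad\text{for all $\nu\in M'$ with $Q(\nu)>0$.}
\end{equation}
\end{prop}

\begin{proof}
The vectors of $L'$ are $\lambda+su+cu'$, with $\lambda\in M'$, $c\in\ZZ$, and $s\in b/N+\ZZ$ for some $b$ modulo~$N$. By~\eqref{eq:coord}, such a vector contributes to $\Theta_m(\tau,E_\xi)$ the term
\[
y^{(q-m)/2}\,\psi_c\big(s-(\lambda+c\xi/2,\xi)\big)\,e(xQ(\lambda+c\xi))\,e^{-\pi y\|\lambda+c\xi\|^2}\,\fe_\lambda\otimes\fe_{bu/N+cu'}.
\]
By Poisson summation, the sum of the factor $\psi_c$ over $s\in b/N+\ZZ$ equals the sum over $d\in\ZZ$ of the integrals of Lemma~\ref{lem:gauss}, multiplied by $e\big(d(\lambda+c\xi/2,\xi)-bd/N\big)$. Therefore $\Theta_m(\tau,E_\xi)=C\sum_{c,d\in\ZZ}P_{c,d}(\tau)$, where
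\[
P_{c,d}(\tau)=\Big(\frac{c\bar\tau+d}{y}\Big)^me^{-\pi t^2|c\tau+d|^2/y}\,\theta_M(\tau,-d\xi,c\xi)\otimes\fv_{c,d}.
\]

We have $P_{0,0}=0$ because $m\ge1$. Every other pair is uniquely of the form $(rc,rd)$, with $r\ge1$ and $(c,d)$ the bottom row of some $\gamma\in\SL_2(\ZZ)$. Formula~\eqref{eq:siegel} for $(\alpha,\beta)=(-rd\xi,rc\xi)$, Lemma~\ref{lem:perm} and the identity $\operatorname{Im}\gamma\tau=y/|c\tau+d|^2$ give
\[
P_{0,r}(\gamma\tau)=\phi(\tau)^{2\kappa}\rho_L(\gamma)P_{rc,rd}(\tau).
\]
Thus $y^\kappa\langle f,P_{rc,rd}\rangle$ is the pull-back of $y^\kappa\langle f,P_{0,r}\rangle$ under~$\gamma$. As $(c,d)$ runs over the coprime pairs, the images under~$\gamma$ of a fundamental domain cover $\ZZ\backslash\HH$ twice. Hence
\begin{align*}
\cI_f(E_\xi)&=2C\sum_{r\ge1}\int_0^\infty\!\!\int_0^1y^{\kappa-2}\langle f,P_{0,r}\rangle\,dx\,dy\\
&=2C\sum_{r\ge1}\sum_{\lambda\in M'}e(-(r\lambda,\xi))\int_0^\infty\!\!\int_0^1y^{\frac{p-5}2}e^{-\pi t^2r^2/y-\pi y\|\lambda\|^2}F_{r,\lambda}(\tau)e(-xQ(\lambda))\,dx\,dy.
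\end{align*}
By~\eqref{eq:bound}, the sum over $r$ and~$\lambda$ of the absolute values of the last integrands is $O\big((y^A+y^{-A})e^{-\delta y-\pi t^2/y}\big)$ for some $A>0$. This is integrable, which justifies the unfolding and proves absolute convergence.

The integral of $F_{r,\lambda}(\tau)e(-xQ(\lambda))$ over~$x$ is $a_r(\lambda)e^{-2\pi Q(\lambda)y}$, and it vanishes unless $Q(\lambda)>0$. Substituting $y\mapsto r^2y$ and setting $\nu=r\lambda$, we obtain~\eqref{eq:exp} with
\[
W(\nu)=\int_0^\infty y^{\frac{p-5}2}\exp\big(-\pi t^2/y-\pi y\|\nu\|^2-2\pi yQ(\nu)\big)\,dy>0.
\]
Finally, \eqref{eq:rel} follows from~\eqref{eq:component} and the uniqueness of Fourier coefficients on the torus $(M\otimes\RR)/M$.
\end{proof}

\section{The injectivity of the lift}

We now deduce the first two parts of Theorem~\ref{thm:main} from~\eqref{eq:rel}. Throughout this section $f\in S_L^\kappa$ satisfies $\Lambda_\ell(f)=0$.

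\subsection{Lattices with a scaled hyperbolic plane}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
We apply Section~\ref{sec:unfold} with $M=K\oplus U$. Suppose that $f\ne0$. Then $\langle f,w\otimes\fv_{c,d}\rangle\neq0$ for some $w\in\CC[M'/M]$ and some $(c,d)$. This pair matters only modulo~$N$, so we may assume that it is non-zero and write it as $(0,r)\gamma$ with $r\ge1$ and $\gamma\in\Mp_2(\ZZ)$. By Lemma~\ref{lem:perm},
\[
\big\langle f(\gamma\tau),\rho_M(\gamma)w\otimes\fv_{0,r}\big\rangle=\phi(\tau)^{2\kappa}\big\langle f(\tau),w\otimes\fv_{c,d}\big\rangle .
\]
Hence $F_{r,\mu}\ne0$ for some $\mu\in M'/M$.

Now let $r\ge1$ be \emph{minimal} with this property. By~\eqref{eq:prim}, every Fourier coefficient of $F_{r,\mu}$ is of the form $a_r(\lambda)$ with $\lambda$ primitive in~$M'$. Choose such a $\lambda$ with $a_r(\lambda)\ne0$, and take $\nu=r\lambda$ in~\eqref{eq:rel}. The divisors of~$\nu$ are the divisors of~$r$, and the proper ones contribute nothing by minimality. What remains is $r^{m+p-3}a_r(\lambda)=0$, a contradiction.
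\end{proof}

\subsection{Lorentzian lattices}
Here we use~\eqref{eq:rel} only for $N=1$, in the following form.

\begin{lemma}\label{lem:level1}
If $u\in L$ is isotropic and $(u,L)=\ZZ$, then $a(\lambda)=0$ for all $\lambda\in L'$ orthogonal to~$u$.
\end{lemma}

\begin{proof}
Choose $v\in L$ with $(u,v)=1$. Then $u$ and $u'=v-Q(v)u$ span a copy of~$U$, so $L=M\oplus U$ and $a_r=a$ on~$M'$ for all~$r$. If $a$ were non-zero on~$M'$, a vector $\nu\in M'$ of minimal norm with $a(\nu)\neq0$ would violate~\eqref{eq:rel}. It remains to note that $\lambda-(\lambda,u')u$ lies in~$M'$ and has the same index as~$\lambda$.
\end{proof}

We recall the Hasse--Minkowski theorem with weak approximation. Let $Q$ be a non-degenerate rational quadratic form in at least two variables, and let $n\in\QQ^\times$. If $Q(\eta)=n$ is solvable over~$\RR$ and over every~$\QQ_\fp$, then it has rational solutions, and these approximate any given $\fp$-adic solutions at finitely many primes arbitrarily well. This is \cite[Chapter~6, Sections~1 and~9]{Cas78} for the form $Q(\eta)-nX^2$.

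\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $\mu\in K'$ and $0<n\in\ZZ+Q(\mu)$. By Lemma~\ref{lem:level1}, it suffices to find an isotropic $u\in L$ with $(u,L)=\ZZ$ that is orthogonal to the vector $\lambda_{\mu,n}$ of~\eqref{eq:prim}.

The equation $Q(\eta)=n$ has a solution in $\mu+K\otimes\ZZ_\fp$ for every~$\fp$, by~\eqref{eq:prim} applied to the hyperbolic plane in $K\otimes\ZZ_\fp$. It has a real solution because $K$ is positive definite of rank at least~$2$. Hence there is an $\eta\in K\otimes\QQ$ with $Q(\eta)=n$ such that $\xi=\mu-\eta$ lies in $K\otimes\ZZ_\fp$ for all $\fp$ dividing $D=|L'/L|$. The vector $w=\xi-Q(\xi)h+h'$ is isotropic, and
\[
(w,\lambda_{\mu,n})=(\xi,\mu)-Q(\xi)+n-Q(\mu)=n-Q(\eta)=0.
\]
Let $s$ be the least positive integer such that $u=sw$ lies in~$L$. It is prime to~$D$, since $w$ is integral at the primes dividing~$D$. As $(w,h)=1$, the vector $u$ is primitive and $(u,h)=s$. Write $(u,L)=d\ZZ$ with $d\ge1$. Then $d$ divides~$s$. It also divides~$D$, because $u/d$ has order~$d$ in $L'/L$. Therefore $d=1$.
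\end{proof}

\section{The vanishing of the lift in signature \texorpdfstring{$(1,q)$}{(1,q)}}

In this section we prove the last part of Theorem~\ref{thm:main} and show that its exception is needed.

\begin{rem}\label{rem:sub}
If $L_0\subset L$ has finite index and $f\in S_L^\kappa$, then $\sum_{\mu\in L'/L_0}f_{\mu+L}\fe_\mu$ lies in $S^\kappa_{L_0}$; see e.g.\ \cite[Proposition~3.1]{Bru14}. Its coefficients are the~$a(\lambda)$, extended by zero from $L'$ to~$L_0'$. It has the same lift as~$f$, since the two integrands are the same sum over~$L'$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Suppose first that $m\ge2$. Put $j=m-2$ and $R=2i\frac{\partial}{\partial\tau}+\frac{\kappa-2}{y}$, and note that $\kappa-2=(1-q)/2+j$. Write $x_1=(g\lambda,e_1)$ and $X=\sqrt{2\pi y}\,x_1$. Since $p=1$, the term of~$\lambda$ in~$\Theta_j$ is $y^{(q-j)/2}H_j(X)e(\tau x_1^2/2)$ times an antiholomorphic function of~$\tau$. The operator~$R$ lowers the exponent of~$y$ by one and replaces $H_j(X)$ by
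\[
\tfrac{j+1}2H_j+\tfrac12XH_j'-X^2H_j=\tfrac{j+1}2H_j-\tfrac12XH_{j+1}=-\tfrac14H_{j+2}.
\]
Here we used $H_{j+1}=2XH_j-H_j'$ and $H_{j+2}=2XH_{j+1}-2(j+1)H_j$. Thus $\Theta_m=-4R\Theta_{m-2}$. It follows that the integrand of $\cI_f(g)$ is a constant multiple of the exterior derivative of
\[
y^{\kappa-2}\langle f(\tau),\Theta_{m-2}(\tau,g)\rangle\,d\tau .
\]
This $1$-form is $\SL_2(\ZZ)$-invariant and decays exponentially at the cusp. So $\cI_f(g)=0$ by Stokes' theorem, and hence $\Lambda_\ell(f)=0$.

If $m=1$, then $\ell=0$ and $L$ has rank~$2$, so $L$ is isotropic by assumption. Two independent isotropic vectors span a sublattice~$U(N)$, and by Remark~\ref{rem:sub} we may assume that $L=U(N)$. Now $M=0$ and the sum~\eqref{eq:exp} is empty. Thus $\Lambda_0(f)$ vanishes at the line spanned by $tu-u'/t$ for every $t>0$, and these are all the points of~$\mathcal D$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. The computation below is essentially Hecke's construction of cusp forms of weight one~\cite{Hec27}.

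\begin{ex}\label{ex:hecke}
Let $\ell=0$ and $L=\ZZ^2$ with $Q(a,b)=3a^2-b^2$. The vectors of $L'$ are $\lambda=(A/6,B/2)$ with $A,B\in\ZZ$. They have norm $(A^2-3B^2)/12$ and coordinates $x_1=A/\sqrt6$, $x_2=B/\sqrt2$. Let $g_s\in G$ multiply $x_1\pm x_2$ by~$e^{\pm s}$. For $s_0=\log(7+4\sqrt3)$, the isometry $\varepsilon=g_{s_0}$ maps $(A,B)$ to $(7A+12B,4A+7B)$. It preserves~$L$ and acts trivially on $L'/L$.

Put $X(s)=x_2(g_s\lambda)$, so that $X'(s)=x_1(g_s\lambda)$. The term of~$\lambda$ in $\Theta_1(\tau,g_s)$ is
\[
2\sqrt{2\pi y}\,X'(s)\,e^{-2\pi yX(s)^2}\,e(Q(\lambda)\tau)\,\fe_\lambda .
\]
If $Q(\lambda)>0$, then $X$ runs monotonically through~$\RR$. If $Q(\lambda)<0$, then $X$ has the same infinite limit at both ends. Unfolding the sum over the powers of~$\varepsilon$ gives
\[
\vartheta(\tau):=\int_0^{s_0}\Theta_1(\tau,g_s)\,ds=2\sqrt\pi\sum_{\substack{\lambda\in\langle\varepsilon\rangle\backslash L'\\Q(\lambda)>0}}\operatorname{sgn}(A)\,e(Q(\lambda)\tau)\,\fe_\lambda .
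\]
The integral is modular and the series is holomorphic and cuspidal, so $\vartheta\in S^1_L$. The solutions of $A^2-3B^2=1$ with $A\equiv1\bmod6$ and $B$ even are given by $A+B\sqrt3=(7+4\sqrt3)^j$ with $j\in\ZZ$. They form a single orbit, hence $\vartheta\ne0$. Now $\int_0^{s_0}\cI_\vartheta(g_s)\,ds$ is the square of the Petersson norm of~$\vartheta$. Therefore $\Lambda_0(\vartheta)\ne0$.
\end{ex}

\section{The case of a single hyperbolic plane}

We conclude by deriving Theorem~\ref{thm:one} from~\eqref{eq:rel}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\Lambda_\ell(f)=0$ and put $\sigma=m+p-2$. Since $p+q\ge6$, we have $\sigma\ge\kappa+1$. We set $a(\mu,n)=0$ if $n\notin\ZZ+Q(\mu)$. Parseval's identity at $y=1/X$ and~\eqref{eq:bound} give $\sum_{n\le X}|a(\mu,n)|^2\ll X^\kappa$. For fixed $n>0$, the Cauchy--Schwarz inequality then gives $\sum_{j\le J}|a(\mu,j^2n)|\ll J^{\kappa+1/2}$, so that
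\begin{equation}\label{eq:conv}
\sum_{j\ge1}j^{1/4-\sigma}\sum_{\mu\in L'/L}|a(\mu,j^2n)|<\infty.
\end{equation}

Let $\lambda\in L'$ be primitive of positive norm. Its orthogonal complement in $L\otimes\QQ$ is indefinite of dimension at least~$5$, hence isotropic by Meyer's theorem. So $L\cap\lambda^\perp$ contains some~$U(N)$. Let $M$ be the orthogonal complement of this plane in~$L$. By Remark~\ref{rem:sub}, the relation~\eqref{eq:rel} holds for $M\oplus U(N)$, with $a$ extended by zero. We have $\lambda\in M'$. Let $\lambda_0$ be the primitive vector of~$M'$ on the ray through~$\lambda$. Take $\nu=k\lambda_0$ in~\eqref{eq:rel}, divide by~$k^{\sigma-1}$, and average over $1\le k\le X$. Writing $k=jr$, we obtain
\[
\sum_{j\ge1}j^{-\sigma}\sum_{b\bmod N}a(j\lambda_0+bu/N)\cdot\Big(\frac jX\sum_{1\le r\le X/j}e(br/N)\Big)=0.
\]
The last factor is at most~$1$ in absolute value. As $X\to\infty$, it tends to~$1$ if $b\equiv0\bmod N$ and to~$0$ otherwise. By~\eqref{eq:conv} and dominated convergence, $\sum_jj^{-\sigma}a(j\lambda_0)=0$. The multiples of~$\lambda_0$ that lie in~$L'$ are the multiples of~$\lambda$, hence $\sum_jj^{-\sigma}a(j\lambda)=0$.

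Since $L$ splits off~$U$, it follows from~\eqref{eq:prim} that
\[
\sum_{j\ge1}j^{-\sigma}a(j\mu,j^2n)=0\qquad\text{for all $\mu\in L'/L$ and $0<n\in\ZZ+Q(\mu)$.}
\]
Apply this to $(k\mu,k^2n)$, multiply by $k^{-\sigma}$ times the M\"obius function of~$k$, and sum over $k\ge1$. The double series converges absolutely by~\eqref{eq:conv}, as an integer $j$ has $O(j^{1/4})$ divisors. It collapses to $a(\mu,n)=0$.
\end{proof}

\end{document}
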